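# A kernelization dichotomy for graph coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen and Kratsch showed that q-Coloring, parameterized by the vertex-deletion distance to a hereditary class 𝓕, has a polynomial kernel if list coloring on 𝓕 has no-certificates of bounded size. We replace this hypothesis by a strictly weaker one, boundedness of a number b_q(𝓕), and obtain kernels with O(k^{b_q(𝓕)}) vertices and edges. For classes closed under disjoint union the new condition is also necessary, unless NP ⊆ coNP/poly. We then decide, for every q ≥ 3 and every connected graph H, whether the H-free graphs give a polynomial kernel. In particular, P₅-free graphs give one for q = 4, although their no-certificates are unbounded. For cographs we determine the optimal exponent within a factor of two.

## 1. Introduction

Fix q ≥ 3. Colorings are proper and use colors in [q] unless stated otherwise. In **q-Coloring on 𝓕+kv graphs** we are given a graph G and a set X of k vertices, the *modulator*, with the promise that G − X ∈ 𝓕. We must decide whether G is q-colorable. The parameter is k.

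Let κ_q(𝓕) be the infimum of all d such that instances can be compressed in polynomial time to O(k^d)-bit instances of some language. It is ∞ if no such d exists. Every class considered contains a graph with at least one vertex. **All kernel and compression lower bounds assume NP ⊄ coNP/poly.** The upper bounds are unconditional.

### Previous results

Let g_q(𝓕) ≤ ∞ be the least g such that every uncolorable list instance on a graph in 𝓕, with lists contained in [q], has an uncolorable induced subinstance on at most g vertices. For hereditary 𝓕, Jansen and Kratsch [11] proved two general results.

- If g = g_q(𝓕) is finite, there is a kernel with O(k^{qg}) vertices, and hence O(k^{2qg}) bits. This is their main theorem.
- If 𝓕 is closed under disjoint union, then κ_q(𝓕) ≥ g_{q−2}(𝓕), provided the latter is at least 3.

To my knowledge these remain the best results for general classes. They do not decide whether a polynomial kernel exists when g_{q−2} is finite and g_q is infinite.

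Later work treated particular classes.

| Class 𝓕 | κ_q(𝓕) | Source |
|---|---|---|
| Edgeless graphs | q − 1 | Jansen–Pieterse [12], with [11] |
| Maximum degree at most 1 | 2q − 3 | Schalken; Haviv–Rabinovich [7] |
| Disjoint unions of cliques, q ≥ 4 | ⌊(q+1)²/4⌋ | Schalken; Haviv [5] |
| Disjoint unions of split graphs | 2^{(2+o(1))q} | Haviv [6], with [11] |

For cographs, [11] gives 2^{(1−o(1))q} ≤ κ_q ≤ 2q·2^{q²}, and remarks that 2^{q²} can be replaced by q^{3q}.

### New results

A **ban** in a graph F is a pair (v,c) ∈ V(F) × [q]. A coloring f **avoids** a set S of bans if f(v) ≠ c for all (v,c) ∈ S. The set S is **blocking** if no coloring of F avoids it.

Let b_q(𝓕) be the supremum of the sizes of inclusion-minimal blocking sets in graphs of 𝓕. Thus b_q counts the list restrictions needed to prevent a coloring, however many vertices are involved. We will see that

g_{q−1}(𝓕) ≤ b_q(𝓕) ≤ q·g_q(𝓕).  (1)

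**Theorem 1.** Let 𝓕 be hereditary with b = b_q(𝓕) < ∞. Then q-Coloring on 𝓕+kv graphs has a kernel with O(k^b) vertices and edges, and hence O(k^b log k) bits. The same holds for q-List Coloring.

**Theorem 2 (dichotomy).** Let 𝓕 be hereditary and closed under disjoint union. Then

max{ b_{q−1}(𝓕), log₂ b_q(𝓕) } ≤ κ_q(𝓕) ≤ b_q(𝓕).

In particular, q-Coloring on 𝓕+kv graphs has a polynomial kernel **if and only if** b_q(𝓕) < ∞.

By (1), these theorems imply both general bounds above. The exponent b cannot be lowered in general. For disjoint unions of cliques, Hall's theorem gives b_q = max_ℓ ℓ(q−ℓ+1), which equals κ_q for q ≥ 4 by [5].

Jansen and Kratsch proposed the P₅-free graphs as a candidate class with bounded no-certificates. However, there are infinitely many 5-vertex-critical P₅-free graphs [9], so g₄ = ∞ for this class. Theorem 1 applies nonetheless.

**Theorem 3.** The class of P₅-free graphs has b₄ < ∞.

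**Theorem 4.** Let H be a connected graph with at least two vertices, and let q ≥ 3. Then q-Coloring on (H-free)+kv graphs has a polynomial kernel if and only if H is a path P_t with t ≤ 4 or q + t ≤ 9.

The boundary cases (q,t) = (3,7), (4,5), (5,5) all lie in the gap between the two results of [11].

**Theorem 5.** For cographs, b_q = q! and q!/2 ≤ κ_q ≤ q!.

**Ideas from earlier work.** The kernel refines the marking scheme of [11]. Minimal blocking sets play an analogous role for Vertex Cover [10]. Lemma 7 is a version of the known method of defining OR relations; see [11] and Haviv's general formulation [5]. The decomposition in Section 4.1 follows the dominating-set method of Hoàng, Kamiński, Lozin, Sawada and Shu [8].

## 2. The kernel

Sets of bans and list assignments encode the same information. Lists can be enforced by a *palette*: add a q-clique to the modulator, and join its c-th vertex to every vertex on which color c is banned.

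**Proof of (1).** An uncolorable subinstance on g vertices carries at most qg bans, and these form a blocking set. This proves the upper bound.

For the lower bound, let (F,L) be a vertex-minimal uncolorable instance with F ∈ 𝓕 and lists in [q−1]. The set S = {(v,c) : c ∈ [q] ∖ L(v)} is blocking. For any v, color F − v from its lists and give v color q. This violates only the ban (v,q). Hence every blocking subset of S contains V(F) × {q}. ∎

Without small no-certificates, we cannot recognize blocking sets by searching small subgraphs. The next lemma supplies an algorithm.

**Lemma 6.** If 𝓕 is hereditary and b = b_q(𝓕) < ∞, one can decide in polynomial time whether a given set of bans in a graph F ∈ 𝓕 is blocking.

*Proof.* Order the vertices v₁,…,v_n and put F_i = F[{v₁,…,v_i}]. We compute the family 𝓑_i of all blocking sets of F_i of size at most b, starting from 𝓑₀ = ∅.

Since F_i ∈ 𝓕, an arbitrary set of bans in F_i is blocking exactly when it contains a member of 𝓑_i.

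A set S of bans in F_{i+1} is blocking exactly when, for every color c with (v_{i+1},c) ∉ S, the set

(S ∩ (V(F_i) × [q])) ∪ {(u,c) : u ∈ V(F_i) adjacent to v_{i+1}}

is blocking in F_i. We can test this using 𝓑_i. Testing the O(n^b) sets S of size at most b gives 𝓑_{i+1}. Finally, 𝓑_n answers the original question. ∎

**Proof of Theorem 1.** For F ∈ 𝓕 and a tuple **v** = (v₁,…,v_r) of vertices, with repetitions allowed, define

R(F,**v**) = { **a** ∈ [q]^r : {(v_i,a_i) : i ∈ [r]} is not blocking in F }.

Only finitely many relations arise with 0 ≤ r ≤ b. For each such relation R, fix a pair (F_R,**u**) realizing it, with F_R ∈ 𝓕. This finite table depends only on 𝓕 and q, and is built into the algorithm.

Given (G,X), let F = G − X. A *pattern* is a sequence ((x₁,c₁),…,(x_r,c_r)) in X × [q] with 0 ≤ r ≤ b. It is *active* if there are v₁,…,v_r ∈ V(F) such that each v_i is adjacent to x_i and {(v_i,c_i) : i ∈ [r]} is blocking in F.

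Start with G′ = G[X]. For each active pattern:

1. Choose one witnessing tuple **v** and compute R = R(F,**v**).
2. Add a fresh copy of (F_R,**u**), and join u_i to x_i for each i.

This takes polynomial time by Lemma 6. There are O(k^b) patterns, and b ≥ q ≥ 3 because K₁ ∈ 𝓕. So G′ has O(k^b) vertices and edges.

If f colors G, then (f(x₁),…,f(x_r)) ∈ R(F,**v**) for every chosen tuple. Hence the restriction of f to X extends to every added copy, and G′ is colorable.

Conversely, let f color G′, and suppose its restriction to X does not extend to G. Then

{(v,f(x)) : v ∈ V(F), x ∈ X, vx ∈ E(G)}

is blocking in F. It has a blocking subset of size at most b, which gives an active pattern with c_i = f(x_i) for all i. The relation of the copy added for this pattern omits (c₁,…,c_r). So f cannot color that copy, a contradiction.

If 𝓕 is closed under disjoint union, output (G′,X), leaving the parameter unchanged. Otherwise output (G′,V(G′)), whose parameter is O(k^b). For q-List Coloring, first replace the lists by a palette. ∎

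## 3. The converse

An **r-gadget** in F consists of a set B of bans, vertices v₁,…,v_r (not necessarily distinct), and colors c_i ≠ d_i for i ∈ [r], with the following property:

> For **a** ∈ ∏_i {c_i,d_i}, the set B ∪ {(v_i,a_i) : i ∈ [r]} is blocking if and only if a_i = c_i for all i.

**Lemma 7.** If 𝓕 is hereditary and closed under disjoint union, and some F ∈ 𝓕 has an r-gadget, then κ_q(𝓕) ≥ r.

*Proof.* For r ≤ 2, take X = V(G) and use the fact that q-Coloring on n vertices has no compression to O(n^{2−ε}) bits [12]. For r ≥ 3, Dell and van Melkebeek [3] proved that r-CNF-SAT on n variables has no compression to O(n^{r−ε}) bits. We reduce from this problem with k = O(n), enforcing lists by a palette.

For each variable, create two adjacent vertices representing its literals, both with list {1,2}. Color 2 means true.

For each i ∈ [r], choose a color e_i ∉ {1,d_i}. For each literal ℓ, attach a path ℓ, p, p′, z_{ℓ,i} whose three new vertices have lists

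{1,e_i}, {e_i,d_i}, {d_i,c_i}.

If ℓ has color 1, these vertices must, and can, receive e_i, d_i, c_i. If ℓ has color 2, they can receive 1, e_i, d_i.

The palette and all these vertices form X, so k = q + 2n(3r+1). For each clause ℓ₁ ∨ … ∨ ℓ_r, add a fresh copy of F, enforce B on it, and join v_i to z_{ℓ_i,i}. The copies together form a graph in 𝓕.

In any coloring, a false clause would block its copy of F, so all clauses are true. Conversely, given a satisfying assignment, color z_{ℓ,i} with d_i if ℓ is true and with c_i otherwise. The gadget property then lets us color every copy. ∎

A minimal blocking set is not automatically a gadget. Recoloring a modulator vertex lifts one ban but imposes another. The next lemma gives three ways around this.

**Lemma 8.** Let S be a nonempty set of bans in F.

(a) If S is minimal blocking for colorings with q − 1 colors, then F has an |S|-gadget.

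(b) If S is minimal blocking and involves exactly t vertices, then F has an (|S|−t)-gadget.

(c) If S is minimal blocking, then F has a (⌊log₂|S|⌋+1)-gadget.

*Proof.* (a) Let the pairs (v_i,c_i) enumerate S. Take B = V(F) × {q} and d_i = q for every i.

(b) At each involved vertex v, choose one ban (v,d(v)) ∈ S, and let B consist of these. Let the pairs (v_i,c_i) enumerate S ∖ B, and put d_i = d(v_i). The resulting set of bans is always a subset of S. It equals S exactly when a_i = c_i for all i.

(c) For each ban σ ∈ S, choose a coloring f_σ avoiding S ∖ {σ}. It necessarily violates σ. Put r = ⌊log₂|S|⌋+1 and S₀ = S.

For i = 1,…,r, pick σ_i = (v_i,c_i) ∈ S_{i−1}. There are at least two colors other than c_i. So we can choose d_i ≠ c_i such that f_σ(v_i) = d_i for at most half of the bans σ ∈ S_{i−1} ∖ {σ_i}. Set

S_i = {σ ∈ S_{i−1} ∖ {σ_i} : f_σ(v_i) ≠ d_i}.

Then |S_i| ≥ ⌊|S_{i−1}|/2⌋, so all r steps are possible. Let B = S ∖ {σ₁,…,σ_r}.

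If a_i = c_i for all i, the resulting set is S, which is blocking. Otherwise let j be the largest index with a_j = d_j. The coloring f_{σ_j} avoids:

- B and every (v_i,c_i) with i ≠ j, by its definition;
- (v_j,d_j), because it gives v_j the color c_j;
- every (v_i,d_i) with i < j, because σ_j ∈ S_i.

Hence the resulting set is not blocking. ∎

**Proof of Theorem 2.** The upper bound is Theorem 1. The lower bounds follow from Lemma 7 and Lemma 8(a),(c). If b_q(𝓕) = ∞, there are r-gadgets with r arbitrarily large, so no polynomial compression exists. ∎

## 4. Four colors and P₅-free graphs

We prove Theorem 3. Write u ∼ v for adjacency. Two sets are *complete* if every vertex of one is adjacent to every vertex of the other. They are *anticomplete* if no such pair is adjacent.

Five vertices with the adjacency pattern of P₅ are automatically distinct, since the vertices of P₅ have distinct neighborhoods.

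Suppose G is P₅-free and has a minimal blocking set S of size at least 4m, where m is an absolute constant chosen in Section 4.2. Then G is 4-colorable. A minimal blocking set lies in one component, so we may assume that G is connected.

### 4.1 Cells and labels

Every connected P₅-free graph has a dominating clique or a dominating P₃ (Bacsó and Tuza [1]). So every connected set C ⊆ V(G) with |C| ≥ 2 contains vertices d₁,…,d_n, with n ≤ 4, such that every vertex of C has a neighbor among them. If the dominating clique is a single vertex, add one of its neighbors.

We define nested partitions of V(G) into connected **cells** of levels 0, 1, 2, 3. The only level-0 cell is V(G). Let C be a cell of level h − 1.

- If C = {v}, keep it as a level-h cell and set λ_h(v) = 1.
- Otherwise fix d₁,…,d_n for C. For v ∈ C, let λ_h(v) be the least a with v ∼ d_a. The level-h cells inside C are the components of the sets {v ∈ C : λ_h(v) = a}, for a ∈ [n].

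In the second case, each new cell lies in the neighborhood of some d_a ∈ C, so its clique number is smaller than that of C. Thus all level-3 cells are singletons. The **label** of v is (λ₁(v),λ₂(v),λ₃(v)) ∈ [4]³.

We need three facts.

**(A)** *Adjacent vertices lie in the same level-h cell if and only if their labels agree in the first h coordinates. Consequently, vertices with equal labels are nonadjacent, and their level-h cells are equal or anticomplete.*

This follows from the construction by induction on h.

**(B)** *Let U and W be vertex sets, each with a constant label. Suppose the two labels differ within the first h coordinates, and U lies in one cell of level h − 1. Then the sets N(w) ∩ U, for w ∈ W, are linearly ordered by inclusion.*

Otherwise there are edges uw and u′w′ forming an induced matching, with u,u′ ∈ U and w,w′ ∈ W. Let p ≤ h be the first coordinate where the labels differ. By (A), all four vertices lie in one cell C of level p − 1. Put a = min{λ_p(u),λ_p(w)}. The vertex d_a of C is adjacent to both vertices of one of the pairs {u,u′}, {w,w′}, and to neither vertex of the other. This gives an induced P₅.

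**(C)** *If a vertex has a neighbor in each of two disjoint anticomplete connected sets, it is complete to one of them.*

The vertex belongs to neither set. If it were complete to neither, each set would contain an edge with exactly one end adjacent to it. This again gives an induced P₅.

### 4.2 Recoloring paths and Ramsey's theorem

There are a color c and distinct vertices x₁,…,x_m with (x_i,c) ∈ S. Let f_i be a coloring avoiding S ∖ {(x_i,c)}. Then

f_j(x_i) = c if and only if i = j.  (2)

For i < j, form a digraph with an arc u → v whenever u ∼ v and f_j(u) = f_i(v). **This digraph has a directed path from x_i to x_j.** Otherwise, use f_j on the vertices reachable from x_i, and f_i on all other vertices. No arc leaves the reachable set, so this coloring is proper. It avoids S, a contradiction. Fix such a path Q_{ij}.

For z on Q_{ij} and h ∈ [3], the **h-exit of z** is the first arc of Q_{ij}, from z onward, that leaves the level-h cell of z. It exists whenever x_j is outside that cell.

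For each pair i < j, we give fixed names to the following vertices, when they exist:

- x_i;
- the tail and head of each of the three exits of x_i;
- the tail and head of each of the three exits of each of those heads.

There are at most 25 names. A *named cell* is specified by a name and a level. Level-3 cells let us regard named vertices as named cells.

Color each quadruple of indices by the following record.

- For each of its six pairs i < j, record which names are defined. Also record the label, f_i-color and f_j-color of each named vertex.
- For any two named cells of these pairs, record whether they are equal, whether they are complete, and whether they are anticomplete.

Pairs are identified by their positions in the ordered quadruple, so the number of records is an absolute constant. Choose m large enough that Ramsey's theorem gives 13 indices whose quadruples all have the same record. Renumber them 1,…,13, preserving their order.

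From now on, a subscript s ∈ [10] on a named vertex or cell refers to the pair (s,s+1). Any two such pairs extend to a quadruple, using 12 and 13 if necessary. This gives two homogeneity properties.

**(R1)** *Whether a named vertex z_s is defined does not depend on s. Neither do its label and the colors f_s(z_s) and f_{s+1}(z_s).*

**(R2)** *Whether named cells Z_r and Z′_s are equal, complete or anticomplete depends only on their names, their levels and r − s. The answer is the same for all r − s ≥ 2, and is the same for all r − s ≤ −2.*

For a fixed name and level, the ten cells Z_s are all equal or pairwise distinct. Indeed, equality of two consecutive cells propagates by (R2). Equality of two nonconsecutive cells gives Z₁ = Z₄ = Z₂, which is the previous case.

So if the named vertices z₁,…,z₁₀ are distinct, there is a level h at which their cells Z_s are distinct while their level-(h−1) cells coincide. Call the Z_s their **private cells**. By (A), they are pairwise anticomplete.

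**(D)** *In this situation, suppose the h-exits v_s → v′_s of the z_s exist and are named. Then v_s ∼ v′_r if and only if r ≤ s.*

By the definition of an arc and (R1),

f_{s+1}(v_s) = f_s(v′_s) = f_{s+1}(v′_{s+1})  for s ≤ 9.

Thus v_s is adjacent to v′_s but not to v′_{s+1}. By (A), fact (B) applies to U = {v₁,…,v₁₀} and W = {v′₁,…,v′₁₀}. The sets N(v′_s) ∩ U therefore strictly decrease with s, and v_s drops out exactly between s and s + 1. This proves (D).

### 4.3 The contradiction

Let K_s be the private cells of the x_s. Since x₂ ∉ K₁, (R1) shows that the exit u_s → y_s of x_s from K_s exists for every s. By (D),

u_s ∼ y_r if and only if r ≤ s.  (3)

In particular the y_s are distinct. Let Y_s be their private cells. Then:

(i) y_r is complete to K_s whenever r ≤ s − 2.

(ii) u_s is complete to Y_r whenever r ≤ s − 2.

(iii) u_s is anticomplete to Y_r whenever r ≥ s + 2.

For (i), the vertex y₁ has neighbors in K₃ and K₄, so apply (C) and (R2). For (ii), argue likewise with u₄, Y₁ and Y₂. If (iii) failed, u₁ would have neighbors in both Y₃ and Y₄ by (R2). By (C) it would be complete to one of them, contradicting (3).

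Now u₃ ∈ K₃ is complete to Y₁ but is not adjacent to x₂ ∈ K₂. Hence x₂ ∉ Y₁, and the exit w_s → t_s of y_s from Y_s exists for every s. By (ii), (iii) and (D), whenever |r−s| ≥ 2 we have

u_s ∼ w_r ⇔ r < s,  and  w_s ∼ t_r ⇔ r < s.  (4)

Each of the three sequences u, w, t is an independent set, by (A).

**Claim.** *Every t_r is complete to every K_s.*

If t_r ≁ u_s for some r ≤ s − 2, then (R2) and (4) make

u₆, w₂, u₁₀, w₈, t₄

an induced P₅. So t_r ∼ u_s whenever r ≤ s − 2. If t_r ≁ u_s for some r ≥ s + 2, then

u₄, w₂, u₈, t₆, w₁₀

is an induced P₅. Thus t_r ∼ u_s whenever |r−s| ≥ 2. Apply (C) to t₁, K₃, K₄ and to t₄, K₁, K₂. By (R2), t_r is complete to K_s whenever |r−s| ≥ 2.

It remains to treat s = r + δ with δ ∈ {−1,0,1}. If completeness fails for such a δ, then by (R2) we can choose a non-neighbor z_r ∈ K_{r+δ} of t_r for each r ∈ {2,5,8}. These three vertices are pairwise nonadjacent, and t_r ∼ z_{r′} for distinct r,r′ ∈ {2,5,8}. Then

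t₂, z₅, t₈, z₂, t₅

is an induced P₅. This proves the claim.

Let α = f_s(t_s) and α′ = f_{s+1}(t_s), which do not depend on s. They differ, since α = f_{s+1}(w_s) and w_s ∼ t_s. For 2 ≤ r ≤ 10, the coloring f_r gives color α to t_r and color α′ to t_{r−1}. By the claim,

f₂, f₄ and f₅ use on K₄ only the two colors of [4] ∖ {α,α′}.  (5)

One of these two colors is β = f₅(u₄) = f₄(y₄) = f₂(y₂). By (i), y₂ is complete to K₄. So f₂ avoids β on K₄, and is therefore constant there. Since the cell K₄ is connected, it is a single vertex, and u₄ = x₄.

Now f₅(x₄) = β ≠ f₂(x₄). By (2), both colors differ from f₄(x₄) = c. So x₄ receives three different colors, contradicting (5). This proves Theorem 3. ∎

## 5. Proof of Theorem 4

Since H is connected, the H-free graphs form a hereditary class closed under disjoint union.

**Positive cases.** For t ≤ 4, the class consists of cographs, for which g_q is finite [11]. For q = 3 and t ≤ 6, Chudnovsky, Goedgebeur, Schaudt and Zhong [2] proved that there are only finitely many P₆-free minimal obstructions to list coloring with lists in [3]. So g₃ is finite. In both cases b_q is finite by (1). The remaining case, (q,t) = (4,5), is Theorem 3. Theorem 1 now gives the kernels.

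**Negative cases.** Adding a universal vertex to the modulator reduces q-Coloring to (q+1)-Coloring. Enlarging 𝓕 also preserves compression lower bounds. So four cases suffice.

*H is not a path, and q = 3.* All paths are H-free. An even-order path with end lists {1} and inner lists {1,2} is a vertex-minimal uncolorable instance. Hence b₃ ≥ g₂ = ∞, and Theorem 2 applies.

*H = P₅ and q = 5.* By [9] and (1), b₅ ≥ g₄ = ∞.

*H = P₆ and q = 4.* List coloring of P₆-free graphs with lists in [4] is NP-complete [4]. Using a palette, our problem is NP-hard already for k = 4. A polynomial compression would then have constant-size output on these instances, giving P = NP.

*H = P₇ and q = 3.* We adapt a list obstruction from [2]. Take a path v₁,…,v_{3n+2}. Add every edge v_iv_j with i < j, i ≡ 2 and j ≡ 1 (mod 3).

Each v_{3s} has exactly two neighbors, and they are adjacent. So it is not an inner vertex of any induced path. The remaining vertices induce a bipartite graph with nested neighborhoods, which has no induced P₅. Thus the graph is P₇-free.

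Use the colors ℤ₃. Give v_i the list {i,i+1}, except that both ends of the path get the list {2}. Starting at v₁, each v_i with i ≤ 3n+1 is forced to take color i+1. Then v_{3n+1} and v_{3n+2} both take color 2. So the corresponding set of bans is blocking.

For p ∈ {3,6,…,3n}, color v_i with i+1 when i < p, with 2 when i = p, and with i when i > p. All path edges are properly colored. An added edge v_iv_j could be monochromatic only in color 2. That would require j < p < i, contrary to i < j.

This coloring violates only the ban (v_p,2). Every blocking subset therefore contains all n of these bans, and b₃ = ∞. ∎

## 6. Proof of Theorem 5

For a set A of colors, call a set of bans *A-blocking* if no coloring with colors in A avoids it. Recall that every cograph on at least two vertices is a disjoint union or a join of two smaller cographs.

### Upper bound

Put φ(0) = 0 and φ(p) = p! for p ≥ 1. We show that, in a nonempty cograph, every A-blocking set S has an A-blocking subset of size at most φ(p), where p = |A|. The proof is by induction on the number of vertices.

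The cases p = 0 and a single vertex are immediate. In a disjoint union, one of the two parts is already blocked. So let the graph be the join of F₁ and F₂, and let S_i be the set of bans of S on F_i. We may assume that S₁ is not A-blocking in F₁.

The family

𝓓 = {M ⊆ A : S₁ is M-blocking in F₁}

is closed under subsets, contains ∅, and does not contain A. Let 𝓜 consist of its maximal members. Let 𝓝 consist of the maximal sets N ⊆ A with A ∖ N ∉ 𝓓. For each N ∈ 𝓝, the set S₂ is N-blocking in F₂, since otherwise the join could be colored.

By induction, choose an M-blocking subset of S₁ of size at most φ(|M|) for every M ∈ 𝓜. Do the same in S₂ for every N ∈ 𝓝.

The union of these subsets is A-blocking. Indeed, suppose a coloring of the join uses the color set C on F₁. Either C lies in a member of 𝓜, or A ∖ C lies in a member of 𝓝. In both cases a chosen ban is violated.

Write Φ(𝓜) = Σ_{M∈𝓜} φ(|M|), and likewise for 𝓝. It remains to prove that Φ(𝓜) + Φ(𝓝) ≤ p!.

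Both families are antichains of proper subsets of A. Also M ∪ N ≠ A for M ∈ 𝓜 and N ∈ 𝓝, because otherwise A ∖ N ⊆ M would belong to 𝓓. For p = 1 the sum is 0. For p = 2 the two families together contain at most two singletons, counted with multiplicity, so the sum is at most 2.

Let p ≥ 3. The LYM inequality for antichains states that Σ_{M∈𝓜} |M|!(p−|M|)! ≤ p!. If 𝓜 has exactly j members of size p − 1, it follows that

Φ(𝓜) ≤ j(p−1)! + (p! − j(p−1)!)/2 = p! − (p−j)(p−1)!/2.

If neither family has a member of size p − 1, each contributes at most p!/2. Otherwise, by symmetry, assume j ≥ 1. Every N ∈ 𝓝 avoids the j colors missing from those j members of 𝓜. So 𝓝 is an antichain on p − j colors, and LYM gives

Φ(𝓝) ≤ φ(p−j) ≤ (p−j)(p−2)! ≤ (p−j)(p−1)!/2.

Adding the two bounds completes the induction. Hence b_q ≤ q!.

### Lower bound

For each A ⊆ [q] with |A| ≥ 2, we construct a cograph F_A with a set S_A of bans such that:

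1. S_A is minimal A-blocking;
2. S_A is not B-blocking for any B ⊆ [q] with |B| = |A| and B ≠ A.

For |A| = 2, take one vertex and ban both colors of A. For |A| ≥ 3, take disjoint copies of F_{A∖{a}}, one for each a ∈ A, with their bans. Add a universal vertex ρ with no bans.

If ρ takes color a ∈ A, the copy of F_{A∖{a}} is blocked. If one ban in that copy is removed, give ρ color a. That copy is then colorable by property 1, and all other copies are colorable by property 2. This proves property 1.

For property 2, choose e ∈ B ∖ A and give ρ a color e′ ∈ B ∖ {e}. The set B ∖ {e′} contains e, so it differs from every A ∖ {a}. By induction, all copies can be colored from it.

The set S_{[q]} consists of q! bans on q!/2 vertices. Thus b_q = q!. Theorem 1 gives κ_q ≤ q!, and Lemmas 7 and 8(b) give κ_q ≥ q!/2. ∎

## 7. What remains open

Theorem 2 decides whether a polynomial kernel exists, but it does not determine κ_q exactly. For fixed q, is κ_q always bounded below by a linear function of b_q? The converse also uses closure under disjoint union, and I do not have a characterization without it. Finally, the constant in Theorem 3 comes from Ramsey's theorem and is presumably far from optimal.
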